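\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\bU{\mathbf{U}}
\def\bV{\mathbf{V}}
\def\bW{\mathbf{W}}
\def\bZ{\mathbf{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Stokes systems with measurable coefficients]{Green functions for the pressure of Stokes systems with measurable coefficients}
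\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, at almost every pole, the Green function for the pressure of a stationary Stokes system with bounded measurable coefficients. The domain is any domain in $\bR^d$, $d\ge2$, in which the divergence equation is solvable (a Green domain if $d=2$). The gradient and the pressure of the Green function are bounded up to the boundary by $h(x)h^*(y)|x-y|^{-d}$, where the weights $h$ and $h^*$ are locally square integrable. The exponent $2$ cannot be raised for general coefficients. The known bounds for coefficients of Dini mean oscillation are the case of bounded weights. We also treat the Green function for the flow velocity.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper concerns Green functions of the stationary Stokes system associated with a strongly elliptic operator
$$
\cL u=D_\alpha(A^{\alpha\beta}D_\beta u)
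$$
in a domain $\Omega\subset\bR^d$, $d\ge2$. The Green function for the flow velocity is the response of the system to a point force. The Green function for the pressure, $(\cG,\cP)$, is its response to a point source of mass:
\begin{equation}\label{eq:green}
\left\{
\begin{aligned}
\cL\cG(\cdot,y)+\nabla\cP(\cdot,y)&=0&&\text{in }\Omega\setminus\{y\},\\
\dv\cG(\cdot,y)&=\delta_y-|\Omega|^{-1}&&\text{in }\Omega,\\
\cG(\cdot,y)&=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
It represents the pressure of the adjoint problem.

For variable coefficients, the Green function for the flow velocity was constructed in \cite{CL,CY,C} when $d\ge3$ and solutions are assumed or known to be continuous, and in \cite{CK} for measurable coefficients when $d=2$. Periodic coefficients were treated in \cite{GZ}. The Green function for the pressure was constructed by Choi and Dong \cite{CD}. They assumed that the coefficients have Dini mean oscillation in all directions but one, that the divergence equation is solvable in $\Omega$, and, when $d=2$, that $\Omega$ satisfies an exterior measure condition. They proved the interior bounds
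\begin{equation}\label{eq:old}
|\cG(x,y)|\le C|x-y|^{1-d},\qquad |D_x\cG(x,y)|+|\cP(x,y)|\le C|x-y|^{-d},
\end{equation}
and extended them to the boundary for coefficients of Dini mean oscillation in $C^{1,\rm Dini}$ domains.

The closest results without regularity of the coefficients concern elliptic systems. Conlon, Giunti, and Otto \cite{CGO} constructed their Green function at almost every pole, and Giunti and Otto \cite{GO} showed that the exceptional poles have zero capacity. The estimates of \cite{CGO} are integrated over the pole. For an individual pole they lose an arbitrarily small power of $|x-y|$. We know of no earlier construction of $(\cG,\cP)$ for general measurable coefficients.

Here we remove every regularity assumption on the coefficients and on the boundary, and we keep the exact powers in \eqref{eq:old}. For instance, if $\Omega$ is bounded and the divergence equation is solvable there, then for a.e.\ $y\in\Omega$ and a.e.\ $x\in\Omega$,
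$$
|x-y|^{d-1}|\cG(x,y)|+|x-y|^d\big(|D_x\cG(x,y)|+|\cP(x,y)|\big)\le Ch(x)h^*(y),
$$
where $h,h^*\in L^2(\Omega)$. Under an exterior measure condition, the weights belong to $L^q$ whenever solutions satisfy a reverse H\"older inequality with exponent $q$. The case $q=\infty$ gives \eqref{eq:old}. We also show that no exponent $q>2$ works for all coefficients, and that no non-Dini modulus of continuity guarantees bounded weights.

The main step is a Lipschitz estimate at almost every point, with a square integrable constant that depends neither on the solution nor on the radius. At a single scale this follows by iterating Caccioppoli's inequality, an idea we take from \cite{CGO}. The difficulty is the supremum over scales. We show that, outside a family of dyadic cubes of bounded total volume, an arbitrary coefficient field is close to a constant one in the sense of homogenization. For this we use a variant of the subadditive quantities of \cite{AS,AKM}, which is a bounded submartingale even though nothing is random, and a stopping time argument of corona type \cite{DS}. On the remaining cubes we apply the compactness method of \cite{AL}, measuring the excess against correctors as in \cite{GNO}. To reach the boundary, we show that solvability of the divergence equation forces the complement of $\Omega$ to have small capacity in most cubes that meet $\Omega$. The passage to the Green function by approximation and duality follows \cite{HK,CD}.

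Section \ref{S2} contains notation and definitions, and Section \ref{S3} the main results. After the auxiliary estimates of Section \ref{S4}, we prove the Lipschitz estimate in Section \ref{S5}. Approximated Green functions are studied in Section \ref{S6}, and the main theorems are proved in Section \ref{S7}. Section \ref{S8} concerns the flow velocity.

\section{Preliminaries}\label{S2}

\subsection{Notation}
We write $\Omega_r(x)=\Omega\cap B_r(x)$ and
$$
(f)_E=\fint_Ef,\qquad [f]_{q,E}=\Big(\fint_E|f|^q\Big)^{1/q},\qquad [f]_E=[f]_{2,E},
$$
with the essential supremum when $q=\infty$. If $|\Omega|=\infty$, then $|\Omega|^{-1}$ and $(f)_\Omega$ mean zero. We put $\tilde L^2(\Omega)=\{f\in L^2(\Omega):(f)_\Omega=0\}$. Functions on $\Omega$ are extended by zero. Cubes are open and parallel to the axes, $r_Q$ is the side of $Q$, and $tQ$ is the concentric cube of side $tr_Q$. Partitions are understood up to null sets.

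Let $Y=Y^{1,2}_0(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_{L^2}$. When $d=2$ we always assume, as in \cite{CD}, that $\Omega$ is a Green domain. This excludes only complements of sets of capacity zero, and it ensures that $Y$ embeds continuously in $W^{1,2}_{\rm loc}(\bR^2)$; see \cite[\S1.3.4]{MZ}.

\subsection{Stokes system}\label{S2-2}
We regard $A(x)$, $x\in\bR^d$, as a linear map on $\bR^{d\times d}$, so that $\cL u=\dv(ADu)$ and $\cL^*u=\dv(A^\top Du)$. We assume only that $A$ is measurable and that, for some $\lambda\in(0,1]$,
\begin{equation}\label{eq:ell}
|A\xi|\le\lambda^{-1}|\xi|,\qquad A\xi:\xi\ge\lambda|\xi|^2\qquad\text{for all }\xi\in\bR^{d\times d}.
\end{equation}
For a pair $U=(u,p)$ we write
$$
\bU=(Du,p),\qquad \Sigma_U=ADu+pI.
$$
Let $\cH=Y^d\times L^2(\Omega)$, with the Hilbert norm $\|U\|=\|\bU\|_{L^2(\Omega)}$, and let $\tilde\cH=Y^d\times\tilde L^2(\Omega)$. For $V=(v,\pi)$ set
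$$
\cB(U,V)=\int_\Omega\big(ADu:Dv+p\dv v+\pi\dv u\big).
$$

Let $O$ be a ball or a cube. A pair $U\in W^{1,2}(O)^d\times L^2(O)$ is \emph{admissible in $O$} if it vanishes a.e.\ outside $\Omega$ and $\zeta u\in W_0^{1,2}(\Omega)^d$ for all $\zeta\in C_0^\infty(O)$. It is a \emph{solution in $\Omega\cap O$} if, in addition,
$$
\cL u+\nabla p=0\quad\text{and}\quad \dv u=\text{const}\qquad\text{in }\Omega\cap O.
$$
The elements of $\cH$ that are solutions in $\Omega\cap O$ form a closed subspace $\cS(O)$. A star on an object means that $\cL$ is replaced by $\cL^*$.

\subsection{Green function for the pressure}
The following is \cite[Definition 2.3]{CD}, except that a null set of poles may be omitted.

\begin{definition}\label{D1}
A Green function for the pressure of $\cL$ is a family $(\cG(\cdot,y),\cP(\cdot,y))$, defined for a.e.\ $y\in\Omega$, with the following properties.
\begin{enumerate}[$(a)$]
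\item $\cG(\cdot,y)\in L^1_{\rm loc}(\Omega)^d$, and $(1-\eta)\cG(\cdot,y)\in Y^d$ whenever $\eta\in C_0^\infty(\bR^d)$ equals $1$ near $y$. Also, $\cP(\cdot,y)\in L^s_{\rm loc}(\Omega)\cap L^2(\Omega\setminus B_r(y))$ for $0<s<1$ and $r>0$.
\item The equations in \eqref{eq:green} hold in the sense of distributions.
\item If $f\in C_0^\infty(\Omega)^d$, $g\in C_0^\infty(\Omega)$, and $(u,p)\in\tilde\cH$ solves
\begin{equation}\label{eq:adj}
\cL^*u+\nabla p=f,\qquad \dv u=g-(g)_\Omega\qquad\text{in }\Omega,
\end{equation}
then for a.e.\ $y\in\Omega\setminus\operatorname{supp}g$,
$$
p(y)=-\int_\Omega\cG(x,y)\cdot f(x)\,dx+\int_\Omega\cP(x,y)g(x)\,dx.
$$
\end{enumerate}
\end{definition}

\section{Main results}\label{S3}

The next assumption is in force throughout the paper.

\begin{assumption}\label{A1}
There is $K_0>0$ such that every $g\in\tilde L^2(\Omega)$ equals $\dv w$ for some $w\in Y^d$ with $\|Dw\|_{L^2}\le K_0\|g\|_{L^2}$.
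\end{assumption}

It is necessary for \eqref{eq:adj} to be well posed in the energy space. It holds in bounded John domains \cite{ADM}, and in particular in cubes, with $K_0=K_0(d)$. Unbounded examples are listed in \cite[Remark 3.2]{CD}. Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $d$, $\lambda$, and $K_0$. Some statements also involve the exterior measure condition
\begin{equation}\label{eq:ext}
|B_r(x)\setminus\Omega|\ge\theta r^d .
\end{equation}

\begin{theorem}\label{M1}
Let $d\ge2$, let $A$ satisfy \eqref{eq:ell}, and let $\Omega$ satisfy Assumption \ref{A1}. Then $\cL$ has a Green function for the pressure, unique up to a null set of poles.

For every finite $R\in(0,\diam\Omega]$ there are measurable functions $h_R,h_R^*:\bR^d\to[1,\infty]$ with
\begin{equation}\label{eq:hL2}
[h_R]_{B_R(z)}+[h_R^*]_{B_R(z)}\le C\qquad\text{for all }z\in\bR^d
\end{equation}
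such that the following holds. The Green function is defined at every $y\in\Omega$ with $h_R^*(y)<\infty$. For such $y$ and $0<r\le R$,
\begin{equation}\label{eq:energy}
\|D\cG(\cdot,y)\|_{L^2(\Omega\setminus B_r(y))}+\|\cP(\cdot,y)\|_{L^2(\Omega\setminus B_r(y))}\le Ch_R^*(y)r^{-d/2}.
\end{equation}
Moreover, there is $c_R(y)\in\bR^d$ such that for a.e.\ $x\in\Omega_R(y)$,
\begin{align}
|D_x\cG(x,y)|+|\cP(x,y)|&\le Ch_R(x)h_R^*(y)|x-y|^{-d},\label{eq:main}\\
|\cG(x,y)-c_R(y)|&\le Ch_R(x)h_R^*(y)|x-y|^{1-d}.\label{eq:mainG}
\end{align}
One can take $c_R(y)=0$ in each of the following cases:
\begin{enumerate}[$(i)$]
\item $d\ge3$;
\item $R=\diam\Omega$;
\item $d=2$ and \eqref{eq:ext} holds for all $x\in\partial\Omega$ and $r>0$. Here the constant in \eqref{eq:mainG} also depends on $\theta$.
\end{enumerate}
\end{theorem}

The weights, defined in \eqref{eq:weights}, inherit the integrability of gradients of solutions.

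\begin{theorem}\label{M2}
In Theorem \ref{M1}, fix $z$ and $R$, and suppose that \eqref{eq:ext} holds for all $x\in\partial\Omega\cap B_{2R}(z)$ and $r\le R$. Let $2<q\le\infty$. Suppose that
\begin{equation}\label{eq:RH}
[\bU]_{q,B_{r/2}(x)}\le K[\bU]_{B_r(x)}
\end{equation}
whenever $x\in\Omega$, $r\le R$, $B_r(x)\subset B_{2R}(z)$, and $U$ is a solution in $\Omega_r(x)$. Then
$$
[h_R]_{q,B_R(z)}\le C(d,\lambda,K_0,\theta,q,K).
$$
If $q=\infty$, the bound holds at every point of $B_R(z)$. Hypothesis \eqref{eq:RH} is always satisfied for some $q>2$ and $K$ depending only on $d,\lambda,K_0,\theta$. The same statements hold for $\cL^*$ and $h_R^*$.
\end{theorem}

\begin{remark}
The condition on $\partial\Omega$ is void if $B_{2R}(z)\subset\Omega$. Under the Dini hypotheses of \cite{CD}, inequality \eqref{eq:RH} with $q=\infty$ follows from \cite[Lemmas A.1 and A.2]{CD}, a covering argument, and the Poincar\'e inequality. We then recover the pointwise bounds \eqref{eq:old} of \cite[Theorems 3.3 and 3.7]{CD}, at every pole.
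\end{remark}

The next theorem gives a converse for the pressure and shows that the weights cannot be improved.

\begin{theorem}\label{M3}
Let $B$ be a ball with $\overline B\subset\Omega$ and let $2<q\le\infty$. Say that $\cL$ has property $(W_q)$ if \eqref{eq:main} holds for a.e.\ $y\in B$ and a.e.\ $x\in B$ with some functions $h\in L^2(B)$ and $h^*\in L^q(B)$ in place of $h_R$ and $h_R^*$.
\begin{enumerate}[$(a)$]
\item If $\cL$ has property $(W_q)$, then $p\in L^q(\frac14B)$ for every solution $(u,p)$ of the adjoint system in $B$ with $\dv u=0$.
\item For each $q>2$ there are coefficients satisfying \eqref{eq:ell}, for some $\lambda$, for which $(W_q)$ fails.
\item Let $\omega$ be continuous, concave, and nondecreasing on $[0,\infty)$, with $\omega(0)=0$ and $\int_0^1\omega(t)\,dt/t=\infty$. There are coefficients satisfying \eqref{eq:ell}, with modulus of continuity at most $C\omega$, for which $(W_\infty)$ fails.
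\end{enumerate}
\end{theorem}

\section{Preliminary results}\label{S4}

\begin{lemma}\label{L:solv}
$(a)$ For every bounded linear functional $\mathcal F$ on $\tilde\cH$ there is a unique $U\in\tilde\cH$ with $\cB(U,\cdot)=\mathcal F$ on $\tilde\cH$, and $\|U\|\le C\|\mathcal F\|$. The same holds for $\cB(\cdot,U)$.

$(b)$ Let $U$ be admissible in $O$, let $F\in L^2(\Omega\cap O)^{d\times d}$, and suppose that $\dv(\Sigma_U-F)=0$ in $\Omega\cap O$. For $\eta\in C_0^\infty(O)$,
\begin{equation}\label{eq:cut}
\begin{aligned}
\|\eta\bU\|_{L^2}\le C\Big(&\|u\otimes\nabla\eta\|_{L^2}+\|\eta\dv u\|_{L^2}+\|\eta F\|_{L^2}\\
&+|\Omega|^{-1/2}\Big|\int\eta p\Big|+\sup_\phi\int\phi\cdot(\Sigma_U-F)\nabla\eta\Big),
\end{aligned}
\end{equation}
where the supremum is over $\phi\in C_0^\infty(\Omega)^d$ with $\|D\phi\|_{L^2}\le1$.
\end{lemma}

\begin{proof}
Part $(a)$ is the standard solvability result \cite[Lemma 4.1]{CD}. For $(b)$, apply its estimate to $(\eta u,\eta p-(\eta p)_\Omega)$, using
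$$
\int\Sigma_{\eta U}:D\phi=\int\big(A(u\otimes\nabla\eta)+\eta F\big):D\phi-\int\phi\cdot(\Sigma_U-F)\nabla\eta.\qedhere
$$
\end{proof}

If $g\in L^2(\Omega)$ vanishes outside a set of measure at most $|\Omega|/2$, then $\|g\|^2_{L^2(\Omega)}\le2\|g-(g)_\Omega\|_{L^2(\Omega)}^2$. Assumption \ref{A1} therefore gives, for such $g$,
\begin{equation}\label{eq:necas}
\|g\|_{L^2(\Omega)}\le C\sup\Big\{\int g\dv w:\ w\in C_0^\infty(\Omega)^d,\ \|Dw\|_{L^2}\le1\Big\}.
\end{equation}
The next lemma is a standard kind of consequence; see \cite{JKK} for related geometric results.

\begin{lemma}\label{L:dens}
We have $|\Omega_r(y)|\ge cr^d$ for $y\in\Omega$ and $0<r\le\diam\Omega$.
\end{lemma}

\begin{proof}
First let $|B_r|\le|\Omega|/2$, and put $\vartheta(r)=|\Omega_r(y)|/|B_r|$. If $\vartheta(r)\le1/2$, then the Sobolev--Poincar\'e and H\"older inequalities give
$$
\|w\|_{L^1(B_r(y))}\le C|\Omega_r(y)|^{1/2+1/d}\|Dw\|_{L^2}\qquad\text{for }w\in C_0^\infty(\Omega)^d.
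$$
Apply \eqref{eq:necas} to a cut-off function supported in $B_r(y)$ and equal to $1$ on $B_{r/2}(y)$. This yields $\vartheta(r/2)\le C\vartheta(r)^{1+2/d}$. If $\vartheta(r)$ were below a small constant, then $\vartheta(2^{-k}r)\to0$, which is impossible because $\Omega$ is open.

If $|\Omega|<\infty$, choose $r$ with $|B_r|=|\Omega|/2$. By what we have proved, a $2r$-separated subset of $\Omega$ has at most $C$ points. Since $\Omega$ is connected, $\diam\Omega\le Cr$. This covers the remaining radii.
\end{proof}

We need a Meyers estimate; compare \cite[Lemma 3.8]{DK}.

\begin{lemma}\label{L:meyers}
Let $x\in\Omega$ and $r\le\diam\Omega$, and suppose that \eqref{eq:ext} holds at the points of $\partial\Omega\cap B_r(x)$ for all radii up to $r$. There is $q\in(2,\frac{2d}{d-1})$ such that, for $U$ and $F$ as in Lemma \ref{L:solv} $(b)$ with $O=B_r(x)$,
$$
[\bU]_{q,B_{r/2}(x)}\le C\big([\bU]_{B_r(x)}+[F]_{q,B_r(x)}+[\dv u]_{q,B_r(x)}\big).
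$$
Here $q$ and $C$ depend only on $d,\lambda,K_0,\theta$.
\end{lemma}

\begin{proof}
Let $B$ be a ball meeting $\Omega$ with $4B\subset B_r(x)$. Use \eqref{eq:cut} with a standard cut-off $\eta\in C_0^\infty(2B)$ equal to $1$ on $B$. If $2B\subset\Omega$, we may subtract from $u$ and $\phi$ their averages over $2B$, since $\int(\Sigma_U-F)\nabla\eta=0$. Otherwise $u$ and $\phi$ vanish on a fixed portion of $4B$. In both cases the Sobolev--Poincar\'e inequality and the bound $|\Omega|\ge cr^d$ give
$$
[\bU]_B\le C\big([\bU]_{2d/(d+1),4B}+[F]_{4B}+[\dv u]_{4B}\big).
$$
The claim follows from Gehring's lemma \cite[Chapter V]{G}.
\end{proof}

The last two lemmas turn bounds on single solutions into a pointwise bound common to all solutions.

\begin{lemma}\label{L:codim}
Let $Q$ be a cube and $k\ge1$ an integer. There are at most $Ck^{d+1}$ bounded linear functionals on $W^{1,2}(2Q)^d\times L^2(2Q)$ such that every solution $U$ in $\Omega\cap2Q$ annihilated by them satisfies
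$$
\|\bU\|_{L^2(Q)}\le2^{-k}\|\bU\|_{L^2(2Q)}.
$$
\end{lemma}

\begin{proof}
Let $Q_i=(1+i/k)Q$. For $1\le i\le k$ choose $\eta_i\in C_0^\infty(Q_i)$ with $\eta_i=1$ on $Q_{i-1}$ and $|\nabla\eta_i|\le Ck/r_Q$. Divide $Q_i$ into $(Nk)^d$ equal cubes $S$, and impose the conditions
$$
(u)_S=0,\qquad(\Sigma_U\nabla\eta_i)_S=0,\qquad\int\eta_ip=0,\qquad\int_{2Q}\dv u=0.
$$
Then $\dv u=0$, and in \eqref{eq:cut} we may replace $\phi$ by $\phi-(\phi)_S$ on each $S$. The Poincar\'e inequality in the cubes $S$ gives $\|\bU\|_{L^2(Q_{i-1})}\le CN^{-1}\|\bU\|_{L^2(Q_i)}$. Take $N\ge2C$ and iterate.
\end{proof}

\begin{lemma}\label{L:major}
Let $H$ be a separable Hilbert space, $2\le q\le\infty$, and $T:H\to L^q(E)^n$ a linear map of norm at most $\epsilon\le N$. Suppose that for each $k\ge1$ it has norm at most $N2^{-k}$ on a closed subspace of codimension at most $Nk^{d+1}$. Then there is a function $m$ with $\|m\|_{L^q(E)}\le C(d,N)\epsilon^{1/2}$ such that $|Tx|\le m\|x\|$ a.e., for each $x\in H$.
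\end{lemma}

\begin{proof}
Let $H_0=H$, and let $H_k$ be the intersection of the first $k$ subspaces. Then $T$ vanishes on $\bigcap H_k$. An orthonormal basis of $H_k\ominus H_{k+1}$ has at most $N(k+1)^{d+1}$ elements $e$, and each satisfies $\|Te\|_{L^q}\le(\epsilon N2^{-k})^{1/2}$. Take $m=\sum|Te|$, summed over all these bases.
\end{proof}

\section{Lipschitz estimates at almost every point}\label{S5}

For a dyadic cube $Q$, let $m_Q$ be the least function on $Q$, up to null sets, such that
$$
|\bU|\le m_Q|Q|^{-1/2}\|U\|\quad\text{a.e.\ in }Q,\qquad\text{for each }U\in\cS(9Q).
$$
It is obtained as a supremum over a countable dense subset of the unit ball, and it vanishes outside $\Omega$. Lemmas \ref{L:codim} and \ref{L:major} give $[m_Q]_Q\le C$.

By Lemma \ref{L:dens} we can fix $c_0=c_0(d,K_0)\le(40\sqrt d)^{-1}$ so that $|B_{c_0R}|\le|\Omega|/2$ for all finite $R\le\diam\Omega$. For such $R$ define
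\begin{equation}\label{eq:weights}
k_R=\sup_{r_Q\le c_0R}m_Q\chi_Q,\qquad h_R(x)=1+\sup_{0<r\le R/2}(k_R)_{B_r(x)}.
\end{equation}
Covering $B_{r/2}(x)$ by dyadic cubes of side comparable to $c_0r$, we see that for $0<r\le R$,
\begin{equation}\label{eq:lip}
|\bU|\le Ck_Rr^{-d/2}\|U\|\quad\text{a.e.\ in }B_{r/2}(x),\qquad\text{for each }U\in\cS(B_r(x)).
\end{equation}
This section is devoted to the following estimate, which implies \eqref{eq:hL2} by the maximal function theorem.

\begin{proposition}\label{P:main}
We have $[k_R]_{B_R(z)}\le C$ for all $z\in\bR^d$.
\end{proposition}

\subsection{Free solutions}\label{S5-1}
In this subsection $\Omega$ plays no role, and constants depend only on $d$ and $\lambda$. A \emph{free solution} in a cube $O$ is a solution in the sense of Section \ref{S2-2} with $\Omega$ replaced by $O$. Thus no boundary condition is imposed. Put $n=2d^2+1$ and
$$
\bR^n=\bR^{d\times d}\times\bR^{d\times d}\times\bR,\qquad\Xi=\bR^{d\times d}\times\{0\}\times\bR.
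$$
The fields $X=(Du,ADu,p)$ of free solutions in $O$ form a closed subspace $\cV(O)$ of $L^2(O)^n$. Let $\mu_Q$ be the least function on $Q$ such that
$$
|X|\le\mu_Q[X]_{3Q}\quad\text{a.e.\ in }Q,\qquad\text{for each }X\in\cV(3Q).
$$
Lemmas \ref{L:codim} and \ref{L:major}, applied in the domain $3Q$ with $(u)_{3Q}=0$, give $[\mu_Q]_Q\le C$.

\begin{proposition}\label{P:corona}
For every dyadic cube $Q_0$ there is a family $\cE$ of dyadic subcubes with $\sum_{S\in\cE}|S|\le C|Q_0|$ such that, for every dyadic $Q\subset Q_0$,
\begin{equation}\label{eq:sparse}
\mu_Q\le C+C\sup_{S\in\cE,\ S\subset Q}\mu_S\chi_S\qquad\text{a.e.\ in }Q.
\end{equation}
\end{proposition}

Let $P_O$ be the orthogonal projection of $L^2(O)^n$ onto $\cV(O)$. Regarding $e\in\bR^n$ as a constant field, define a matrix by $M(O)e=(P_Oe)_O$. Then $e'\cdot M(O)e=(P_Oe'\cdot P_Oe)_O$. Hence $M(O)$ is symmetric, $0\le M(O)\le I$, and
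\begin{equation}\label{eq:M1}
|e\cdot(X)_O|\le[X]_O\,(e\cdot M(O)e)^{1/2}\qquad\text{for }X\in\cV(O).
\end{equation}
Given $\xi=(E,0,\pi)\in\Xi$, Lemma \ref{L:solv} provides a free solution with $u=Ex$ on $\partial O$, $(p)_O=\pi$, and $[X]_O\le C|\xi|$. Since $\xi\cdot(X)_O=|\xi|^2$, we obtain
\begin{equation}\label{eq:M2}
\xi\cdot M(O)\xi\ge c|\xi|^2\qquad\text{for }\xi\in\Xi.
\end{equation}
For cubes $S\subset T$ define, using the Frobenius norm and the standard basis $e_i$,
$$
\beta(S,T)=|M(S)-M(T)|^2+\sum_{i=1}^n[P_Se_i-P_Te_i]_S^2,\qquad\Psi(T)=|M(T)|^2+\tr M(T).
$$
Note that $0\le\Psi\le2n$.

\begin{lemma}\label{L:pack}
For every finite partition of $T$ into cubes $S$,
$$
\sum_S|S|\beta(S,T)\le\sum_S|S|\Psi(S)-|T|\Psi(T).
$$
\end{lemma}

\begin{proof}
Put $\Delta=\sum|S|(M(S)-M(T))$. The restriction of $P_Te$ to $S$ lies in $\cV(S)$, so $\int_SP_Se\cdot P_Te=\int_Se\cdot P_Te$. Expanding the squares gives
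$$
\sum_S\int_S|P_Se-P_Te|^2=e\cdot\Delta e.
$$
Thus $\Delta\ge0$, and the second terms of $\beta$ contribute $\tr\Delta$. For the first terms,
$$
\sum_S|S||M(S)-M(T)|^2=\sum_S|S||M(S)|^2-|T||M(T)|^2-2M(T):\Delta,
$$
and $M(T):\Delta\ge0$.
\end{proof}

The next lemma is the div-curl argument of \cite{MT}.

\begin{lemma}\label{L:divcurl}
Let $X_k$ be fields of free solutions in $O$ for coefficients $A_k$ satisfying \eqref{eq:ell}, and suppose that $X_k\rightharpoonup X$ in $L^2(O)^n$. Then $X=(Du,J,p)$, where $\dv(J+pI)=0$, $\dv u$ is constant, and
\begin{equation}\label{eq:limell}
J:Du\ge\lambda|Du|^2,\qquad|J|\le\lambda^{-3}|Du|\qquad\text{a.e.}
\end{equation}
Moreover, $\limsup_k[X_k]_S\le C[X]_{2S}$ for every cube $S$ with $2S\subset O$.
\end{lemma}

\begin{proof}
Normalize $(u_k)_O=0$, so that $u_k\to u$ in $L^2$ and the constants $\ell_k=\dv u_k$ converge. The equations pass to the limit. For $0\le\varphi\in C_0^\infty(O)$, testing with $\varphi u_k$ and $\varphi u$ gives
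$$
\int\varphi A_kDu_k:Du_k=-\int u_k\cdot(A_kDu_k+p_kI)\nabla\varphi-\ell_k\int\varphi p_k\ \longrightarrow\ \int\varphi J:Du.
$$
We have $A_k\xi:\xi\ge\max\{\lambda|\xi|^2,\lambda^3|A_k\xi|^2\}$, so \eqref{eq:limell} follows by lower semicontinuity. Taking $\varphi$ to be a cut-off for $S$ in $2S$, we get $\limsup[Du_k]_S\le C[X]_{2S}$. Finally, $(p_k)_S\to(p)_S$, and solvability of the divergence equation in $S$ gives $[p_k-(p_k)_S]_S\le C[Du_k]_S$.
\end{proof}

\begin{lemma}\label{L:step}
There are integers $j,N\ge1$ and constants $C_0>0$ and $\delta\in(0,1)$, depending only on $d$ and $\lambda$, with the following property. Let $Q$ and $T$ be dyadic cubes with $3Q\subset T$, and suppose that $\beta(S,T)\le\delta$ for every dyadic $S\subset3Q$ with $r_S=2^{-N}r_Q$. Then
\begin{equation}\label{eq:corr}
[P_Te]_{3Q}\le2|e|\qquad\text{for }e\in\bR^n.
\end{equation}
Moreover, for each $X\in\cV(3Q)$ and each dyadic $Q'\subset Q$ with $r_{Q'}=2^{-j}r_Q$, there is $\xi\in\Xi$ such that
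$$
|\xi|\le C_0[X]_{3Q},\qquad[X-P_T\xi]_{3Q'}\le\tfrac12[X]_{3Q}.
$$
\end{lemma}

\begin{proof}
Inequality \eqref{eq:corr} holds because $[P_Te]_S\le[P_Se]_S+\sqrt\delta|e|\le2|e|$ on each $S$.

The constants $j\ge3$ and $C_0$ will be fixed below in terms of $d$ and $\lambda$ only. Suppose that the second assertion fails for $N=k$ and $\delta=1/k$, for every $k\ge2$. After rescaling and passing to a subsequence, we may assume that $Q=(0,1)^d$ and that $Q'$ is fixed. We may also assume that the counterexamples $A_k,T_k,X_k$ satisfy
$$
[X_k]_{3Q}=1,\qquad X_k\rightharpoonup X,\qquad M(T_k)\to M.
$$
Let $W$ be the range of the symmetric matrix $M$.

On each small cube $S$, the average of $P_{T_k}e$ differs from $M(T_k)e$ by at most $2k^{-1/2}|e|$. Together with \eqref{eq:corr}, this gives
\begin{equation}\label{eq:weakcorr}
P_{T_k}e\rightharpoonup Me\qquad\text{in }L^2(3Q)^n.
\end{equation}
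If $Me=0$, then $e\cdot M(S)e\to0$ uniformly in $S$. By \eqref{eq:M1}, the function equal to $e\cdot(X_k)_S$ on each $S$ then tends to zero in $L^2(3Q)$. Hence $e\cdot X=0$. It follows that $X$ takes its values in $W$.

By \eqref{eq:weakcorr} and Lemma \ref{L:divcurl}, every $(E,J,\pi)\in W$ satisfies $J:E\ge\lambda|E|^2$ and $|J|\le\lambda^{-3}|E|$. Thus the coordinate projection $W\to\Xi$ is injective. By \eqref{eq:M2}, the map $M:\Xi\to W$ is also injective, with $|M\xi|\ge c|\xi|$. Both maps are therefore bijective. Since $E=0$ forces $J=0$, we conclude that
$$
W=\{(E,\bar AE,\pi):E\in\bR^{d\times d},\ \pi\in\bR\},
$$
where $\bar A$ is constant and satisfies \eqref{eq:ell} with $\lambda^3$ in place of $\lambda$.

Consequently $X$ is the field of a free solution for $\bar A$. Subtracting a linear function makes the velocity divergence free, so interior regularity for constant coefficients \cite{GM} gives $\|X\|_{C^1(2Q)}\le C$. Let $x_0$ be the center of $Q'$, and choose $\xi\in\Xi$ with $M\xi=X(x_0)$. Then $|\xi|\le C$, and we take this constant as $C_0$. We have $X_k-P_{T_k}\xi\rightharpoonup X-X(x_0)$, so Lemma \ref{L:divcurl} yields
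$$
\limsup_{k\to\infty}[X_k-P_{T_k}\xi]_{3Q'}\le C[X-X(x_0)]_{6Q'}\le C2^{-j}.
$$
Fixing $j$ so that the right side is at most $1/4$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:corona}]
Let $j,N,\delta$ be as in Lemma \ref{L:step}.

\emph{Step 1.} Call the maximal dyadic cubes $S\subset T$ with $\beta(S,T)>\delta$ the successors of $T$. Let $\cT$ consist of $Q_0$, its successors, their successors, and so on.

Fix a small dyadic length $r$. Partition each $T\in\cT$ with $r_T\ge r$ into its successors of side at least $r$ and the remaining dyadic cubes of side $r$. Apply Lemma \ref{L:pack} and sum over $T$. The terms $|T|\Psi(T)$ with $T\ne Q_0$ cancel, and the remaining cubes of side $r$ are disjoint. The sum is therefore at most $2n|Q_0|$. Letting $r\to0$, we obtain
$$
\sum_{T\in\cT}|T|\le(1+2n/\delta)|Q_0|.
$$

Let $\cE$ be the family of dyadic $Q\subset Q_0$ such that $\overline{3Q}$ meets $\partial T$ for some $T\in\cT$ with $r_T\ge2^{-N}r_Q$. For fixed $T$, the cubes of this kind with side $2^{-i}r_T$, $i\ge-N$, have total volume at most $C2^{-i}|T|$. Hence $\sum_{Q\in\cE}|Q|\le C|Q_0|$. Note also that $\cT\subset\cE$.

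\emph{Step 2.} For $Q\notin\cE$, let $T(Q)$ be the smallest cube of $\cT$ containing $Q$. Every $T\in\cT$ with $r_T\ge2^{-N}r_Q$ either contains $3Q$ or is disjoint from it. So $3Q\subset T(Q)$, and no successor of $T(Q)$ of side at least $2^{-N}r_Q$ meets $3Q$. Thus Lemma \ref{L:step} applies to $Q$ and $T(Q)$.

Let $Q=Q^0\supset Q^1\supset\dots\supset Q^m$ be dyadic cubes of consecutive generations, with $Q^0,\dots,Q^{m-1}\notin\cE$. We claim that
\begin{equation}\label{eq:chain}
[X]_{3Q^m}\le C[X]_{3Q}\qquad\text{for }X\in\cV(3Q).
\end{equation}
Assume $m\ge1$. Since $\cT\subset\cE$, the cubes $Q^0,\dots,Q^{m-1}$ have the same $T=T(Q^i)$. Let $l$ be the largest integer with $lj\le m-1$. Apply Lemma \ref{L:step} successively to $X$, $X-P_T\xi_0$, and so on. This gives $\xi_0,\dots,\xi_{l-1}\in\Xi$ with
$$
|\xi_i|\le C_02^{-i}[X]_{3Q},\qquad\Big[X-P_T\sum_{i<l}\xi_i\Big]_{3Q^{lj}}\le2^{-l}[X]_{3Q}.
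$$
By \eqref{eq:corr}, $[X]_{3Q^{lj}}\le(1+4C_0)[X]_{3Q}$. Since $m-lj\le j$, the claim follows.

\emph{Step 3.} Let $X\in\cV(3Q)$, and consider a.e.\ $y\in Q$. If $y$ belongs to a cube $S\in\cE$ with $S\subset Q$, take the largest one. Then \eqref{eq:chain} gives
$$
|X(y)|\le\mu_S(y)[X]_{3S}\le C\mu_S(y)[X]_{3Q}.
$$
Otherwise \eqref{eq:chain} applies to all dyadic subcubes containing $y$, and $|X(y)|\le C[X]_{3Q}$ by Lebesgue's theorem. This proves \eqref{eq:sparse}.
\end{proof}

\subsection{The effect of the boundary}
For a dyadic cube $Q$ define
\begin{align*}
\kappa_Q&=\inf_\psi\frac1{|Q|}\int_{9Q}\big(\psi^2+r_Q^2|\nabla\psi|^2\big),\\
\Gamma_Q&=1+\sup\big\{r_Q^{d/2-1}|(\phi)_{9Q}|:\ \phi\in C_0^\infty(\Omega),\ \|\nabla\phi\|_{L^2}\le1\big\},
\end{align*}
and put $\epsilon_Q=\Gamma_Q^2\kappa_Q$. The infimum is over $\psi\in W^{1,2}(9Q)$ with $0\le\psi\le1$ and $\zeta(1-\psi)\in W_0^{1,2}(\Omega)$ for all $\zeta\in C_0^\infty(9Q)$. Such a function equals $1$ a.e.\ in $9Q\setminus\Omega$, so
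\begin{equation}\label{eq:vol}
|9Q\setminus\Omega|\le\kappa_Q|Q|\le\epsilon_Q|Q|.
\end{equation}
The factor $\Gamma_Q$ is finite. It is bounded uniformly if $d\ge3$, and is needed only in the plane.

\begin{lemma}\label{L:layer}
There is $\sigma=\sigma(d,K_0)>0$ such that, if $Q_0$ is a dyadic cube with $|B_{r_{Q_0}}|\le|\Omega|/2$ and $i\ge0$, then
$$
\sum_Q\epsilon_Q|Q|\le C2^{-\sigma i}|Q_0|,
$$
where the sum is over the dyadic cubes $Q\subset Q_0$ of side $2^{-i}r_{Q_0}$ that meet $\Omega$.
\end{lemma}

\begin{proof}
We may assume that $Q_0=(0,1)^d$. Let $\rho(x)=e^{-|x|}$, and let $\mathcal Y$ be the completion of $C_0^\infty(\Omega)$ in the norm $(\int\rho(v^2+|\nabla v|^2))^{1/2}$. For $0<t\le1$ put
$$
J(t)=\min_{v\in\mathcal Y}\int_\Omega\rho\big(|1-v|^2+t|\nabla v|^2\big).
$$
Let $v$ be the minimizer and $z=1-v$. By truncation, $0\le z\le1$. The Euler--Lagrange equation is
$$
\int_\Omega\rho(z\varphi+t\nabla z\cdot\nabla\varphi)=0\qquad\text{for }\varphi\in\mathcal Y.
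$$
The choice $\varphi=v$ gives
$$
\mathcal D:=t\int\rho|\nabla z|^2=\int_\Omega\rho z(1-z),\qquad J(t)=\int_\Omega\rho z.
$$
For $w\in C_0^\infty(\Omega)^d$, the choice $\varphi=\rho^{-1}z|w|^2$ gives
$$
\int(z^2+t|\nabla z|^2)|w|^2\le t\int z|\nabla z|\big(2|w||Dw|+|w|^2\big).
$$
By Young's inequality, $\int z^2|w|^2\le4t\int|Dw|^2$.

Fix a nonzero $\zeta_0\in C_0^\infty(B_1)$, and let $\zeta=\zeta_0(\cdot-a)$. Apply \eqref{eq:necas} to $g=\zeta z^2$. Since $\nabla g=z(2\zeta\nabla z+z\nabla\zeta)$, the last inequality yields
$$
\int_\Omega\zeta^2z^4\le Ct\int_\Omega\big(\zeta^2|\nabla z|^2+z^2|\nabla\zeta|^2\big).
$$
Multiplying by $\rho(a)$ and integrating in $a$, we obtain $\int_\Omega\rho z^4\le C\mathcal D+CtJ(t)$. Since $z\le3z(1-z)+z^4$, it follows that $J(t)\le C_1\mathcal D$ for all $t$ below a small constant. For such $t$,
$$
J(t/2)\le J(t)-\mathcal D/2\le\big(1-(2C_1)^{-1}\big)J(t).
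$$
As $J$ is nondecreasing, there is $\sigma>0$ with $J(t)\le Ct^\sigma J(1)$ for all $t\le1$.

Now take $t=4^{-i}$, and use $\psi=z$ in the definition of $\kappa_Q$. If $Q$ meets $\Omega$, then $|9Q\cap\Omega|\ge c|Q|$ by Lemma \ref{L:dens}. The Poincar\'e inequality then gives
$$
\kappa_Q|Q|\le C\int_{9Q\cap\Omega}(z^2+t|\nabla z|^2).
$$
Summing over $Q$, we find that
\begin{equation}\label{eq:kappa}
\sum_Q\kappa_Q|Q|\le C4^{-\sigma i}J(1).
\end{equation}

It remains to bound $\Gamma_Q$. Let $\phi\in C_0^\infty(\Omega)$ with $\|\nabla\phi\|_{L^2}\le1$. If $(\phi)_{Q_0}\ne0$, use $\phi/(\phi)_{Q_0}$ as a competitor for $J(1)$, together with the Poincar\'e inequality in the cubes $2^kQ_0$. This gives $J(1)|(\phi)_{Q_0}|^2\le C$. The Poincar\'e inequality along the ancestors of $Q$ gives $|(\phi)_{9Q}-(\phi)_{Q_0}|\le C(1+i)r_Q^{1-d/2}$. Since $J(1)\le C$, we get $J(1)\Gamma_Q^2\le C(1+i)^2$. Together with \eqref{eq:kappa}, this proves the lemma.
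\end{proof}

\begin{lemma}\label{L:compare}
There is $\gamma=\gamma(d,\lambda)\in(0,1/2)$ such that, for every dyadic cube $Q$,
$$
m_Q\le C\mu_Q+e_Q\quad\text{a.e.\ in }Q,\qquad\text{where }\ [e_Q]_Q^2\le C\epsilon_Q^\gamma.
$$
\end{lemma}

\begin{proof}
If $\epsilon_Q\ge1$, take $e_Q=m_Q$. Otherwise, rescale so that $r_Q=1$, and write $O=9Q$ and $\Gamma=\Gamma_Q$. Fix $\kappa>\kappa_Q$ with $\epsilon:=\Gamma^2\kappa\le1$, and a competitor $\psi$ with $\|\psi\|_{W^{1,2}(O)}^2\le\kappa$. Let $q>2$ be an exponent for which Lemma \ref{L:meyers} holds in the domain $O$, for both $\cL$ and $\cL^*$. Put $q'=q/(q-1)$ and $\gamma=1/2-1/q$.

\emph{Step 1.} Let $O'$ be $O$ or $5Q$, and let $\|\phi\|_{W^{1,q}(O')}\le1$. Denote by $\phi_L$ the componentwise truncation of $\phi$ at height $L=\kappa^{-1/q}$, and put $\phi^\flat=(1-\psi)\phi_L$. We have $|\{|\phi|>L\}|\le\kappa$ and $\|\psi\|_{L^{1/\gamma}}\le\kappa^\gamma$. Writing $\phi-\phi^\flat=(\phi-\phi_L)+\psi\phi_L$ and using H\"older's inequality, we get
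\begin{equation}\label{eq:flat}
\|\phi-\phi^\flat\|_{W^{1,2}(O')}\le C(\kappa^\gamma+L\kappa^{1/2})\le C\kappa^\gamma.
\end{equation}
The function $\zeta\phi^\flat$ belongs to $W_0^{1,2}(\Omega)^d$ for all $\zeta\in C_0^\infty(O')$. If $\phi\in W_0^{1,2}(O)^d$, then bounded approximation of $\phi_L$ by test functions shows that $\phi^\flat\in W_0^{1,2}(\Omega\cap O)^d$.

\emph{Step 2.} Let $\cB_O$ and $\tilde\cH_O$ be defined as $\cB$ and $\tilde\cH$, with $O$ in place of $\Omega$. Given $U\in\cS(O)$, define $W=(w,\varpi)\in\tilde\cH_O$ by
$$
\cB_O(W,Z)=\cB_O(U,Z)\qquad\text{for all }Z\in\tilde\cH_O.
$$
Then $V=(v,\pi)=U-W$ is a free solution in $O$. It depends linearly on $U$, and $\|\bV\|_{L^2(O)}\le C\|U\|$. Assume from now on that $\|U\|=1$.

We have $\dv u=\ell\chi_\Omega$ in $O$, and $|\ell|\le C$ by \eqref{eq:vol}. Hence $\dv w=\ell(\chi_\Omega-(\chi_\Omega)_O)$ satisfies $\|\dv w\|_{L^2(O)}\le C\kappa^{1/2}$. If $Z=(\phi,\vartheta)\in\tilde\cH_O$ and $\|\bZ\|_{L^q(O)}\le1$, then Step 1 and the equation for $U$ give
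$$
|\cB_O(W,Z)|=\Big|\int_O\Sigma_U:D(\phi-\phi^\flat)+\int_O\vartheta\dv w\Big|\le C\kappa^\gamma.
$$
By Lemmas \ref{L:solv} and \ref{L:meyers}, the adjoint Dirichlet problem in $O$, with divergence-form data in $L^q$, has a solution $Z$ with $\bZ$ bounded in $L^q(O)$. Duality and the Sobolev inequality therefore yield
\begin{equation}\label{eq:weakW}
\|\bW\|_{L^{q'}(O)}+\|w\|_{L^2(O)}\le C\kappa^\gamma.
\end{equation}

\emph{Step 3.} We upgrade \eqref{eq:weakW} to an $L^2$ estimate. Let $a=(v)_{5Q}$. Then $|a|\le|(u)_O|+C\le C\Gamma$, and $\|v-a\|_{W^{1,q}(5Q)}\le C$ by Lemma \ref{L:meyers}. Apply Step 1 to a fixed multiple of $v-a$, and add $(1-\psi)a$ to the resulting approximation of $v-a$. This gives $v'$ such that $U'=(u-v',\varpi\chi_\Omega)$ is admissible in $5Q$ and
$$
\|v-v'\|_{W^{1,2}(5Q)}\le C(\kappa^\gamma+\Gamma\kappa^{1/2})\le C\epsilon^\gamma.
$$

Apply \eqref{eq:cut} to $U'$, with $F=AD(v-v')$ and with $\eta\in C_0^\infty(5Q)$ equal to $1$ on $Q$. In $\Omega\cap5Q$ we have $\Sigma_{U'}-F=\Sigma_W$, which is divergence free. Since $u-v'=w+(v-v')$ and $|\Omega|\ge1$, the first four terms in \eqref{eq:cut} are at most $C\epsilon^\gamma$.

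For the last term, the equations for $V$ and $U$ give
$$
\Big|\int_O\Sigma_W\nabla\eta\Big|=\Big|\int_O\Sigma_U\nabla\eta\Big|=\Big|\int_O\Sigma_U\nabla(\eta\psi)\Big|\le C\kappa^{1/2}.
$$
Hence, for $\phi$ as in \eqref{eq:cut},
$$
\Big|\int\phi\cdot\Sigma_W\nabla\eta\Big|\le C\|\phi-(\phi)_O\|_{L^q(O)}\|\bW\|_{L^{q'}(O)}+C\Gamma\kappa^{1/2}\le C\epsilon^\gamma.
$$
We conclude that $\|\bW\|_{L^2(\Omega\cap Q)}\le C\epsilon^\gamma$.

\emph{Step 4.} Let $\kappa\downarrow\kappa_Q$. The map $U\mapsto\bW=\bU-\bV$ from $\cS(O)$ to $L^2(\Omega\cap Q)$ has norm at most $C\epsilon_Q^\gamma$. Apply Lemma \ref{L:codim} to $U$ in the domain $\Omega$ and to $V$ in the domain $O$. It shows that this map has norm at most $C2^{-k}$ on a subspace of codimension at most $Ck^{d+1}$. Lemma \ref{L:major} now provides $e_Q$ with $[e_Q]_Q^2\le C\epsilon_Q^\gamma$ and $|\bW|\le e_Q\|U\|$ a.e.\ in $\Omega\cap Q$. Since $|\bV|\le C\mu_Q\|U\|$ a.e.\ in $Q$, the lemma follows.
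\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
Let $Q_0$ be a dyadic cube of the largest side not exceeding $c_0R$. By Proposition \ref{P:corona} and Lemma \ref{L:compare},
$$
\int_{Q_0}k_R^2\le C|Q_0|+C\sum_{S\in\cE}\int_S\mu_S^2+C\sum_{Q\subset Q_0,\ Q\cap\Omega\ne\emptyset}\epsilon_Q^\gamma|Q|.
$$
The first sum is at most $C\sum_{S\in\cE}|S|\le C|Q_0|$. By H\"older's inequality in each generation and Lemma \ref{L:layer}, the second is at most $C\sum_i2^{-\gamma\sigma i}|Q_0|$. Finally, $B_R(z)$ is covered by at most $C$ cubes $Q_0$.
\end{proof}

\section{Approximated Green function}\label{S6}

Fix $y\in\Omega$ and $R$ such that $h^*:=h_R^*(y)<\infty$. For $0<\varepsilon<\operatorname{dist}(y,\partial\Omega)$, define $U_\varepsilon=(\cG_\varepsilon,\cP_\varepsilon)\in\tilde\cH$ by
\begin{equation}\label{eq:approx}
\cB(U_\varepsilon,(v,\pi))=(\pi)_{B_\varepsilon(y)}\qquad\text{for all }(v,\pi)\in\tilde\cH.
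\end{equation}
Then $\|U_\varepsilon\|\le C\varepsilon^{-d/2}$, and in $\Omega$ we have
$$
\cL\cG_\varepsilon+\nabla\cP_\varepsilon=0,\qquad\dv\cG_\varepsilon=|B_\varepsilon|^{-1}\chi_{B_\varepsilon(y)}-|\Omega|^{-1}.
$$
If $(u,p)\in\tilde\cH$ solves \eqref{eq:adj} with bounded, compactly supported data, then
\begin{equation}\label{eq:dual}
(p)_{B_\varepsilon(y)}=-\int_\Omega\cG_\varepsilon\cdot f+\int_\Omega\cP_\varepsilon g.
\end{equation}

\begin{lemma}\label{L:ext}
For $0<r\le R$ there is $V_{\varepsilon,r}\in\cH$ that equals $U_\varepsilon$ outside $B_r(y)$ and satisfies $\|V_{\varepsilon,r}\|\le Ch^*r^{-d/2}$.
\end{lemma}

\begin{proof}
If $\varepsilon>r/2$, take $U_\varepsilon$ itself. Otherwise, let $\mathcal N\subset\cH$ be the closed subspace of pairs vanishing outside $B_r(y)$, and let $V$ be the orthogonal projection of $U_\varepsilon$ onto $\mathcal N^\perp$. Then $V=U_\varepsilon$ outside $B_r(y)$.

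Define $U^*=(u,p)\in\tilde\cH$ by $\cB(Z,U^*)=\langle V,Z\rangle_\cH$ for all $Z\in\tilde\cH$. Then $\|U^*\|\le C\|V\|$. Taking $Z\in\mathcal N\cap\tilde\cH$ shows that $U^*\in\cS^*(B_r(y))$. Taking $Z=U_\varepsilon$, and using \eqref{eq:approx} and the adjoint version of \eqref{eq:lip}, we obtain
$$
\|V\|^2=\cB(U_\varepsilon,U^*)=(p)_{B_\varepsilon(y)}\le Cr^{-d/2}(k_R^*)_{B_\varepsilon(y)}\|U^*\|\le Ch^*r^{-d/2}\|V\|.\qedhere
$$
\end{proof}

Let $a_{\varepsilon,r}$ be the average of $\cG_\varepsilon$ over the annulus $E_r=B_{2r}(y)\setminus B_r(y)$.

\begin{lemma}\label{L:avg}
For $0<r\le R$,
\begin{equation}\label{eq:avg}
[\cG_\varepsilon-a_{\varepsilon,R}]_{B_{4r}(y)\setminus B_{r/2}(y)}\le Ch^*r^{1-d}.
\end{equation}
The vector $a_{\varepsilon,R}$ is bounded independently of $\varepsilon$. In cases $(i)$--$(iii)$ of Theorem \ref{M1} we have $|a_{\varepsilon,R}|\le Ch^*R^{1-d}$ for $\varepsilon\le R/8$, where $C$ also depends on $\theta$ in case $(iii)$.
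\end{lemma}

\begin{proof}
Lemma \ref{L:ext} and the Poincar\'e inequality give \eqref{eq:avg} with $a_{\varepsilon,r}$ in place of $a_{\varepsilon,R}$. In particular, $|a_{\varepsilon,r}-a_{\varepsilon,r'}|\le Ch^*r^{1-d}$ for $r\le r'\le2r$. Summing a geometric series gives \eqref{eq:avg}.

The vector $a_{\varepsilon,R}$ is an average of the first component of $V_{\varepsilon,R}$, so it is bounded independently of $\varepsilon$. In case $(i)$, the stated bound follows from the Sobolev inequality. In case $(ii)$, $a_{\varepsilon,R}=0$.

In case $(iii)$ we use \cite[Lemma 4.4]{CD}. It gives $q>2$ such that the solution $U^*=(u,p)\in\tilde\cH$ of \eqref{eq:adj} with $g=0$ satisfies
$$
\|\bU^*\|_{L^q(\Omega)}\le C\|f\|_{L^{2q/(2+q)}(\Omega)},
$$
where $q$ and $C$ depend on $\lambda,K_0,\theta$. Take $f=|E_R|^{-1}\chi_{E_R}e$ with $|e|=1$. Then $\|\bU^*\|_{L^2(B_R(y))}\le C$.

Let $\eta\in C_0^\infty(B_{R/2}(y))$ be a standard cut-off equal to $1$ on $B_{R/4}(y)$. Put $b=(u)_{B_{R/2}(y)}$ if $B_{R/2}(y)\subset\Omega$, and $b=0$ otherwise. The pair $(\eta(u-b),\eta p)$ belongs to $\cS^*(B_{R/4}(y))$. Its norm is at most $C$, by the Poincar\'e inequality and \eqref{eq:ext}. Now \eqref{eq:dual} and \eqref{eq:lip} give $|e\cdot a_{\varepsilon,R}|=|(p)_{B_\varepsilon(y)}|\le Ch^*/R$.
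\end{proof}

\section{Proofs of main theorems}\label{S7}

\subsection{Proof of Theorem \ref{M1}}\label{S7-1}
We have already proved \eqref{eq:hL2}. Thus for a.e.\ $y\in\Omega$ there is $R$ with $h^*=h_R^*(y)<\infty$. Fix any such $y$ and $R$.

Let $1<s<d/(d-1)$. Summing \eqref{eq:avg} over dyadic annuli shows that $\cG_\varepsilon$ is bounded in $L^s(B_R(y))$. By Lemma \ref{L:ext} and a diagonal argument, there are $\varepsilon_i\to0$ and a pair $(\cG,\cP)=(\cG(\cdot,y),\cP(\cdot,y))$ such that $\cG_{\varepsilon_i}\rightharpoonup\cG$ in $L^s_{\rm loc}(\bR^d)$ and
$$
(D\cG_{\varepsilon_i},\cP_{\varepsilon_i})\rightharpoonup(D\cG,\cP)\quad\text{in }L^2(\Omega\setminus B_r(y))\quad\text{for every }r>0.
$$
The estimates of Section \ref{S6} pass to the limit along this sequence, for every $R$ with $h_R^*(y)<\infty$. In particular, for $r\le R$, a weak cluster point $V_r$ of $V_{\varepsilon_i,r}$ satisfies
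$$
V_r\in\cH,\qquad V_r=(\cG,\cP)\ \text{ outside }B_r(y),\qquad\|V_r\|\le Ch^*r^{-d/2}.
$$

This proves \eqref{eq:energy}. It also gives property $(a)$ of Definition \ref{D1}, since $\int_{E_r}|\cP|^t\le C(h^*)^tr^{d(1-t)}$ for $0<t<1$. Property $(b)$ follows by passing to the limit in the equations for $U_\varepsilon$. Property $(c)$ follows from \eqref{eq:dual} at the Lebesgue points of $p$ outside $\operatorname{supp}g$. For uniqueness, apply $(c)$ to a countable family of data $(f,0)$ and $(0,g)$ that contains a uniformly dense set of test functions for each rational ball with closure in $\Omega$.

Next, let $|x_0-y|=2r\le2R$. Then $V_r\in\cS(B_r(x_0))$, and \eqref{eq:lip} gives $|D\cG|+|\cP|\le Ck_Rh^*r^{-d}$ a.e.\ in $B_{r/2}(x_0)$. By a countable covering,
\begin{equation}\label{eq:kbound}
|D\cG(x)|+|\cP(x)|\le Ck_R(x)h^*|x-y|^{-d}\qquad\text{for a.e.\ }x\in B_{2R}(y).
\end{equation}
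Since $k_R\le h_R$ a.e., this proves \eqref{eq:main}.

Finally, let $x$ be a Lebesgue point of $\cG$ with $0<r=|x-y|\le R$. The Poincar\'e inequality on dyadically shrinking balls and \eqref{eq:kbound} give
$$
|\cG(x)-(\cG)_{B_{r/2}(x)}|\le Cr\sup_{t\le r/2}(|D\cG|)_{B_t(x)}\le Ch_R(x)h^*r^{1-d}.
$$
Together with \eqref{eq:avg}, this proves \eqref{eq:mainG} with $c_R(y)=(\cG)_{E_R}$. In cases $(i)$--$(iii)$, Lemma \ref{L:avg} gives $|c_R(y)|\le Ch^*r^{1-d}$, so this vector can be dropped. \qed

\subsection{Proof of Theorem \ref{M2}}
Constants may now depend on $\theta,q,K$. Let $Q_0$ be a dyadic cube of the largest side not exceeding $c_0R$, and suppose that it meets $B_{3R/2}(z)$. Then $9Q_0\subset B_{2R}(z)$.

For dyadic $Q\subset Q_0$, a covering argument and \eqref{eq:RH} give $[\bU]_{q,Q}\le C[\bU]_{\frac32Q}$ for all solutions in $\Omega\cap3Q$. Apply Lemma \ref{L:codim} to $\frac32Q$, and then Lemma \ref{L:major}. We obtain
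$$
[m_Q]_{q,Q}\le C,\qquad\text{and}\qquad[\mu_Q]_{q,Q}\le C\quad\text{if }3Q\subset\Omega.
$$
If $q=\infty$, it follows that $k_R\le C$ a.e.\ in $B_{3R/2}(z)$, and so $h_R\le C$ everywhere in $B_R(z)$.

Let $q<\infty$, and let $\cE'$ be the family of dyadic $Q\subset Q_0$ that meet $\Omega$ and satisfy $3Q\not\subset\Omega$. For these cubes, \eqref{eq:ext} and \eqref{eq:vol} give $\epsilon_Q\ge\theta$. Hence $\sum_{Q\in\cE'}|Q|\le C|Q_0|$ by Lemma \ref{L:layer}. If $3Q\subset\Omega$, then $m_Q\le C\mu_Q$, and the cubes $S$ in \eqref{eq:sparse} also satisfy $3S\subset\Omega$. Therefore
$$
\int_{Q_0}k_R^q\le C|Q_0|+C\sum_{S\in\cE,\ 3S\subset\Omega}\int_S\mu_S^q+\sum_{Q\in\cE'}\int_Qm_Q^q\le C|Q_0|.
$$
The maximal function theorem gives the bound for $h_R$.

Inequality \eqref{eq:RH} holds for some $q>2$ by Lemma \ref{L:meyers}. Indeed, for a solution, Lemma \ref{L:dens} gives $|\dv u|\le C[\bU]_{B_r(x)}$. \qed

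\subsection{Proof of Theorem \ref{M3}}
We may assume that $B$ is centered at the origin.

$(a)$ Let $\eta\in C_0^\infty(B)$ equal $1$ on $\frac12B$. The pair $(\eta u,\eta p-(\eta p)_\Omega)$ solves \eqref{eq:adj} with $f+\dv F$ in place of $f$, where
$$
f=(A^\top Du+pI)\nabla\eta,\qquad F=A^\top(u\otimes\nabla\eta),\qquad g=u\cdot\nabla\eta.
$$
These data are square integrable and compactly supported in the annulus $E=B\setminus\overline{\frac13B}$, and $\int f=0$. Mollify them, and let $p_i$ be the corresponding pressures. By Lemma \ref{L:solv}, $p_i\to\eta p-(\eta p)_\Omega$ in $L^2(\Omega)$. Definition \ref{D1} $(c)$ and the Poincar\'e inequality in $E$ give, for a.e.\ $y\in\frac14B$,
$$
|p_i(y)|\le C'\big(\|D\cG(\cdot,y)\|_{L^2(E)}+\|\cP(\cdot,y)\|_{L^2(E)}\big)\le C''h^*(y),
$$
with $C'$ and $C''$ independent of $i$ and $y$. Hence $p\in L^q(\frac14B)$.

For $(b)$ and $(c)$ we adapt the radial examples of \cite{Me,JMV}. Let
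$$
\varrho=(x_1^2+x_2^2)^{1/2},\qquad t=\log(1/\varrho),\qquad\tau=\varrho^{-1}(-x_2,x_1,0,\dots,0).
$$
Suppose that $b(t)$ and $\nu(t)$ take values in a compact subset of $[0,1)$ and satisfy
\begin{equation}\label{eq:ric}
\nu'=2\nu-\nu^2-b.
\end{equation}
Put
$$
a=I-b\,\tau\otimes\tau,\qquad\varphi=\exp\int_0^t\nu,\qquad u=\varphi\varrho\tau.
$$
Then $u\in W^{1,2}_{\rm loc}$ and $\dv u=0$. In polar coordinates, the equation $\dv(Du\,a)=0$ reads $(\varrho\varphi)''=(1-b)\varrho\varphi$, with derivatives in $t$. This is \eqref{eq:ric}. The equation holds across the axis $\varrho=0$ because $\varrho|Du|\to0$ there.

For small $\delta>0$, define coefficients and a pressure by
$$
A^\top\xi=\xi a-\delta(\xi_{21}-\xi_{12})I,\qquad p=\delta(D_1u^2-D_2u^1)=\delta(2-\nu)\varphi.
$$
Then \eqref{eq:ell} holds for some $\lambda$, and $A^\top Du+pI=Du\,a$. So $(u,p)$ solves the adjoint system.

$(b)$ We may assume $q<\infty$. Take $\nu=2/q$ and $b=2\nu-\nu^2$. Then $p$ is a positive multiple of $\varrho^{-2/q}$, which is not in $L^q(\frac14B)$. By $(a)$, property $(W_q)$ fails.

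$(c)$ Take $b=\min\{\omega(\varrho),1/2\}$. By concavity of $\omega$, the coefficients have modulus of continuity at most $C\omega$. The map
$$
\nu\mapsto\int_t^\infty e^{-2(s-t)}\big(b(s)+\nu(s)^2\big)\,ds
$$
is a contraction on the continuous functions with values in $[0,1/2]$. Its fixed point solves \eqref{eq:ric}. Since $\int_0^\infty b\,dt=\infty$, we have $\int_0^\infty\nu\,dt=\infty$. Thus $p\to\infty$ as $\varrho\to0$, and $(W_\infty)$ fails by $(a)$. \qed

\section{Green function for the flow velocity}\label{S8}

By a Green function for the flow velocity we mean a family $(G(\cdot,y),\Pi(\cdot,y))$, defined for a.e.\ $y$, with the following properties; compare \cite[Definition 7.1]{CD}. Its columns $(G^j,\Pi^j)$, $1\le j\le d$, belong to $W^{1,1}_{\rm loc}(\Omega)^d\times L^1_{\rm loc}(\Omega)$, satisfy Definition \ref{D1} $(a)$, and solve
$$
\cL G^j+\nabla\Pi^j=\delta_ye_j,\qquad\dv G^j=0\qquad\text{in }\Omega.
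$$
Moreover, for $(u,p)$ as in Definition \ref{D1} $(c)$, we have $u^j(y)=\int_\Omega(G^j\cdot f-\Pi^jg)$ for a.e.\ $y$.

\begin{theorem}\label{M4}
Let $d\ge3$. Under the hypotheses of Theorem \ref{M1}, $\cL$ has a Green function for the flow velocity, unique up to a null set of poles. It is defined whenever $h_R^*(y)<\infty$, and then for a.e.\ $x\in\Omega_R(y)$,
$$
|x-y|^{-1}|G(x,y)|+|D_xG(x,y)|+|\Pi(x,y)|\le Ch_R(x)h_R^*(y)|x-y|^{1-d}.
$$
\end{theorem}

\begin{proof}
Replace the right side of \eqref{eq:approx} by $-(v^j)_{B_\varepsilon(y)}$. The Sobolev inequality gives $\|U_\varepsilon\|\le C\varepsilon^{1-d/2}$. For $U^*=(u,p)\in\cS^*(B_r(y))$ and $\varepsilon\le r/2\le R/2$, the Poincar\'e and Sobolev inequalities and \eqref{eq:lip} give
$$
|(u)_{B_\varepsilon(y)}|\le|(u)_{B_{r/2}(y)}|+Cr\sup_{t\le r/2}(|Du|)_{B_t(y)}\le Ch_R^*(y)r^{1-d/2}\|U^*\|.
$$
The proof of Lemma \ref{L:ext} therefore yields $\|V_{\varepsilon,r}\|\le Ch_R^*(y)r^{1-d/2}$.

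By the Sobolev inequality, the quadratic mean of the velocity of $U_\varepsilon$ over $B_{4r}(y)\setminus B_{r/2}(y)$ is at most $Ch_R^*(y)r^{2-d}$. Summing over dyadic annuli shows that $U_\varepsilon$ is bounded in $W^{1,s}(B_R(y))^d\times L^s(B_R(y))$ for $1<s<d/(d-1)$. Hence the equation and the duality identity pass to a weak limit, also across the pole. Uniqueness and the pointwise bounds follow as in Section \ref{S7-1}, with one extra factor of $r$ in each estimate.
\end{proof}

\end{document}
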